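# Two Lane Traffic at Low Density: Sharp Laws for a Cellular Automaton

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low density behavior of the two lane cellular automaton of Rickert, Nagel, Schreckenberg and Latour, for every maximum velocity and braking probability $0<p<1$, uniformly in the length of the road. We prove that the mean velocity falls short of its free value by a term of order $\rho^2$, against at least order $\rho$ on a single lane, and that no lane changing rule can improve this order. The lane changing frequency per site is of order $\rho^3\log(1/\rho)$ for symmetric rules and $\rho^2$ for asymmetric rules. We also find the exact limiting share of ping pong lane changes.

## 1 Introduction

The automaton of Nagel and Schreckenberg [1] is the standard discrete model of single lane traffic. Its stationary state is known exactly for $v_{max}=1$ [2]. For larger velocities, Balouchi and Browne [3] gave an approximate kinetic description of the dilute regime.

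Rickert, Nagel, Schreckenberg and Latour [4] added a second lane. In their simulations the maximum flow was more than twice that of one lane. The lane changing frequency grew roughly like $\rho^2$ for symmetric rules and roughly like $\rho$ for asymmetric rules, and most asymmetric changes came from tailgating. Later simulations confirmed the gain in flow [5], and modified rules reproduced the density inversion of real roads [6–8]. Exact results concern simpler models, such as a deterministic automaton [9] or Kanai's model with unit jumps and random sequential update [10]. We know of no proof of a flow or lane changing law for the automaton of [4].

Here we prove such laws at low density, with matching upper and lower bounds. They establish that lane changing increases the flow, and they show that the two growth laws suggested in [4] are not the limiting ones. The mechanism is that two cars alone never obstruct each other. This does not by itself bound the loss of velocity, since a long road might sustain large jams at arbitrarily low density. Excluding this is the main work.

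Three ingredients have precedents. Coupling two systems through the ranks of their particles is used by Jourdain and Reygner [11] and by Sarantsev [12]. Lemma 4 exploits the effect, familiar from the capture problem [13], that two random pursuers catch a leader much sooner than one. Our comparison system is suggested by mass transport models in which groups of particles jump together and a product measure is preserved [14].

## 2 Single Lane Model

The road is a ring of $L$ sites. Each site holds at most one car, with a velocity $v\in\{0,\dots,V\}$, where $V=v_{max}\ge1$. We write $gap$ for the number of empty sites in front of a car.

Fix $0<p<1$ and put $q=1-p$. In each step every car draws an independent variable $\xi$, equal to 1 with probability $p$ (the car *brakes*) and to 0 otherwise. All cars apply

- **(S1)** $v:=\min(v+1,V)$,
- **(S2)** $v:=\min(v,gap)$,
- **(S3)** $v:=\max(v-\xi,0)$,

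and then advance by $v$. The free mean velocity is $u=V-p$.

A car is *obstructed* if S2 lowers its velocity, and *slow* if it begins the step with $v\le V-2$. Its *loss* $d\ge0$ in a step is $V-\xi$ minus its displacement. A car that is neither slow nor obstructed has $d=0$.

## 3 Two Lane Model

On two lanes, each step begins with a parallel sideways sub-step, followed by S1–S3 on each lane. Let $gap_o$ and $gap_{o,back}$ be the forward and backward gaps on the other lane. Both equal $-1$ if the adjacent site is occupied. We use the standard rules of [4], under which a car changes lanes exactly when

- **(T1)** $gap<v+1$,
- **(T2)** $gap_o>v+1$,
- **(T3)** $gap_{o,back}>V$.

This is the *symmetric* version. The *asymmetric* version drops T1 for changes from left to right.

**Lemma 1.** *Consider any step except the first.*

*(a) In the asymmetric version, if two cars begin the step on the left lane, then in the previous step a third car was within $V+2$ sites of one of them.*

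*(b) In both versions, an obstructed car has at least two other cars within $3V+2$ sites.*

*Proof.* (a) Let $j$ be the front car and $i$ the rear one. If $j$ moved left in the previous step, T1 supplies a third car. If it stayed on the left, a car on the right lane prevented its return. Either that is a third car, or it is $i$. In the latter case $i$ moved left, and T1 again supplies a third car.

(b) Suppose $j$ obstructs $i$ and no third car is within $3V+2$ sites of $i$. If they began on different lanes, exactly one of them changed, and T2 or T3 left $i$ enough room. If they began on the same lane, then $i$ changed and $j$ did not, unless this was the left lane of the asymmetric version. That case is excluded by (a), since distances change by at most $V$ per step. ∎

## 4 The dilute regime

### 4.1 Setup

There are $N\ge3$ cars. The density per lane is $\rho=N/2L$, or $N/L$ on a single lane. We consider an arbitrary stationary distribution and do not assume that it is unique. Let $\delta$ be the mean loss and $\nu$ the mean number of lane changes, both per car and step. The flow per lane is
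$$\langle j\rangle=\rho\,(u-\delta),$$
and the lane changing frequency per site is $\rho\nu$.

Positive constants $c,C,\rho_0$ depend only on $V$ and $p$, and $c,C$ may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. Throughout, $\rho\le\rho_0$, which also makes $L$ large.

We unroll the ring, so that $x_{i+N}=x_i+L$. Sums over ranks run over one period. For any such sequence $a_i$, let $a_{(k)}$ be its nondecreasing rearrangement, indexed so that the sum over a period is unchanged. If every $a_i$ changes by an amount in a given interval, so does every $a_{(k)}$. For two such sequences and convex $f$,
$$\sum_k f(a_{(k)}-b_{(k)})\le\sum_{i=1}^N f(a_i-b_i).\tag{1}$$
To see this, order the pairs by $a$ and remove the inversions of $b$ by adjacent exchanges. No exchange increases the sum.

We use two standard facts. An irreducible aperiodic lattice walk with bounded centered steps in dimension $n$ is at a given point $Y$ at time $t$ with probability at least $ct^{-n/2}$, if $|Y|\le2\sqrt t$ and $t$ is large [15, Ch. 2]. A martingale with bounded increments and conditional variance bounded below, started at $g_0\ge1$, stays positive for $t$ steps with probability at most $Cg_0t^{-1/2}$.

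### 4.2 Flow behavior

**Theorem 1.**

*(i) Both versions of the two lane model satisfy $\delta\le C\rho^2$.*

*(ii) Every lane changing rule gives $\delta\ge c\rho^2$.*

*(iii) The single lane model satisfies $\delta\ge c\rho$.*

*In particular $u\rho-\langle j\rangle\asymp\rho^3$ on two lanes, and the flow per lane exceeds the single lane flow by at least $c\rho^2$.*

In (ii) the sideways sub-step may be any procedure, possibly random, that respects exclusion and does not see the coming variables $\xi$. We prove (ii) and (iii) now, and (i) in Sections 4.3 and 4.4.

Follow three cars, and let $X_t$ be the projection of their positions onto the plane orthogonal to $(1,1,1)$. It lies in a triangular lattice. Its increment is a *free step*, determined by the three variables $\xi$, plus an error of length at most the total loss $\bar d_t$ of the three cars. Free steps are independent and centered, with covariance $pq\cdot\mathrm{Id}$. They define an irreducible aperiodic walk.

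**Lemma 2.** *Let $r$ be a sufficiently large integer, $|X_0|\le r$ and $T=2r^2$. For every function $\varphi\ge0$ on the lattice,*
$$E\sum_{t\le T}\varphi(X_t)+C\|\varphi\|_{4/3}\,E\sum_{t<T}\bar d_t\ \ge\ c\sum_{|Y|\le r}\varphi(Y).$$

*Proof.* Let $P_t$ be the law of $t$ free steps. The characteristic function of one step has modulus at most $e^{-c|\eta|^2}$ on the dual cell. By Fourier inversion and Plancherel's identity, a nearest neighbor difference of $P_t$ has supremum norm $O(t^{-3/2})$ and $\ell^2$ norm $O(t^{-1})$. Its $\ell^4$ norm is therefore $O(t^{-5/4})$, which is summable. By Hölder's inequality,
$$G_n(X)=\sum_{t=0}^n\sum_YP_t(Y-X)\varphi(Y)$$
has Lipschitz constant at most $C\|\varphi\|_{4/3}$, uniformly in $n$.

We have $G_n(X)=\varphi(X)+E\,G_{n-1}(X+\text{free step})$. Telescoping $G_{T-t}(X_t)$ shows that the left side of the lemma is at least $G_T(X_0)$. Finally, $P_t(Y-X_0)\ge c/t$ for $r^2\le t\le2r^2$ and $|Y|\le r$. ∎

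Let $n_3(r)$ be the mean fraction of ranks whose *span* $x_{(k+2)}-x_{(k)}$ is at most $r$. Three cars never share a position, so $X_t\ne0$. Apply Lemma 2, with $\varphi$ the indicator of the origin, to each consecutive triple of span at most $r$. Each car belongs to at most three of these triples, so
$$n_3(r)\le C\delta r^2\qquad(r\ge1).\tag{2}$$
The mean span is $1/\rho$, so $n_3(2/\rho)\ge1/2$. This proves (ii).

Next let $n_2(a)$ be the mean number, per car, of ordered pairs with $x_j-x_i=a$. Follow two cars with difference $X_t$ and total loss $\bar d_t$. A free step raises $E|X|$ by $2pq$ at $X=0$ and leaves it unchanged elsewhere. If $|X_0|\le r$, then $T=2r^2$ free steps raise $E|X|$ by at least $cr$. Comparing the true and the free motion gives
$$cr-E\sum_{t<T}\bar d_t\le E|X_T|-|X_0|\le 2pq\,E\#\{t<T:X_t=0\}+E\sum_{t<T}\bar d_t .$$
With $r=\lceil2/\rho\rceil$, at least half of the consecutive pairs qualify. Hence
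$$n_2(0)+\delta\ge c\rho.\tag{3}$$
On a single lane $n_2(0)=0$, which proves (iii).

### 4.3 The head of a platoon

We first account for acceleration. Put
$$A(v)=\frac{(V-v)(V-1-v)}{2q},\qquad A_0=A(0),\qquad B=V+2A_0,$$
and give each car the corrected positions $\hat x=x-A(v)$ and $z=x-2A(v)$. Both change by at most $B$ per step. For an unobstructed car, direct substitution gives
$$\Delta\hat x=u+\mu,\qquad \mu=(p-\xi)\Bigl(1+\frac{(V-1-v)_+}{q}\Bigr).$$
Thus $\mu$ is bounded and centered, with variance at least $pq$. Moreover, $\Delta z-(V-\xi)$ vanishes for an unobstructed car that is not slow, and has mean $V-1-v\ge1$ for an unobstructed slow car. For small $\lambda>0$, every unobstructed car therefore satisfies
$$E\,e^{\lambda(V-\xi-\Delta z)}\le1.\tag{4}$$

A *platoon* is an arbitrary configuration on the infinite two lane road with nothing ahead of its first car. We order its cars by position, breaking ties by velocity and then by lane. Let $a_1,a_2,a_3$ be the values of $\hat x$ for the first three, and $\mu_1,\mu_2,\mu_3$ their variables $\mu$.

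A car that takes over the lead of a set of cars has just moved at least as far as the old leader. Its $\hat x$ is therefore at least as large. This gives three facts.

- Always, $\Delta a_1=u+\mu_1+J_1$ with $J_1\ge0$.
- If the second car is more than $V$ behind the first, then $J_1=0$ and $\Delta a_2=u+\mu_2+J_2$ with $J_2\ge0$.
- If also the third is more than $V$ behind the second, then $J_2=0$ and $\Delta a_3\ge u+\mu_3$.

**Lemma 3.** *For every $R$ there are $m(R)$ and $c(R)>0$ such that $E\sum_{t<m(R)}J_1(t)\ge c(R)$ whenever the first two cars start at most $R$ apart.*

*Proof.* We prescribe the variables $\xi$ for a bounded number of steps. Only boundedly many cars can approach the head in this time, so the prescription has probability bounded below. All cars other than the current first two always brake, and hence advance at most $V-1$ sites per step.

Initially the first two do not brake. After $V$ steps the first car has velocity $V$, and from then on the second is unobstructed. Indeed, if it begins a step on the lane of the first, which has just advanced $V$ sites, its gap is at least $V$. If one of the two joins the lane of the other, T2 or T3 leaves enough room. After $V$ further steps the second car also has velocity $V$. After another $3V+3$ steps, all other cars are more than $3V+2$ sites behind it. The first two are then at most $R+2V^2$ apart.

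Now let the first car brake and the second not. The others stay behind, so by Lemma 1 neither is obstructed. Their distance falls by one per step. In the step after it reaches zero, $J_1=1$. ∎

The second car of a platoon can be obstructed. The next lemma shows that a third car nearby nevertheless lets both leading positions outrun free motion.

**Lemma 4.** *For all $R,M$ there is $T$ with the following property. If the third car starts at most $R$ behind the first, there is a stopping time $1\le\theta\le T$ such that*
$$E\,[a_k(\theta)-a_k(0)-u\theta]\ge M\qquad(k=1,2).$$

*Proof.* Put $g=a_1-a_2+A_0+1$ and $h=a_2-a_3+A_0+1$. Both are at least 1 and have bounded increments. If either exceeds $B+1$, the corresponding cars are more than $V$ apart. If it does not, they are at most $B$ apart.

Let $m=m(B)$. Fix $\Gamma>B+1$ so large that, when $g>\Gamma$, the first car stays more than $V+2$ sites ahead of the others for the next $m$ steps. Call a time with $g\le\Gamma$ a *contact*, let $\sigma_n$ be the $n$-th contact, and put $\theta=\min(\sigma_n,T)$. We choose $n\ge2$ first and $T$ afterwards. Constants $C'$ may depend on $n$ and $R$, but not on $T$.

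*Stretches without contact.* Such a stretch starts at a value $g_0\le C'$. During it, and for $m$ steps from its last time,
$$\Delta g=\mu_1-\mu_2-J_2 .$$
So $g$ is dominated by a martingale of the kind described in Section 4.1. Adding over the stretches,
$$P(\sigma_n>t)\le C't^{-1/2}.\tag{5}$$
Since $g$ stays positive, optional stopping also bounds the expected sum of $J_2$ over the extended stretch by $g_0$. At each time in the stretch with $h\le B+1$, apply Lemma 3 to the platoon without its first car. The expected number of these times is then at most $mg_0/c(B)$.

*The first car does not escape.* Put $S=1+h+\varepsilon g$ and $\Psi=g\log S$, and write $g^+$ for the next value of $g$. At a time without contact, concavity of the logarithm gives, conditionally on the past,
$$E\,\Delta\Psi\le E[g^+\Delta S]/S .$$
If $h>B+1$, then $g^+=g+\mu_1-\mu_2>0$ and $\Delta S\le\varepsilon\mu_1+(1-\varepsilon)\mu_2-\mu_3$. Hence
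$$E[g^+\Delta S]\le\varepsilon E\mu_1^2-(1-\varepsilon)E\mu_2^2\le0$$
for a small fixed $\varepsilon$. If $h\le B+1$, the expected increase is at most $C$, because $g/S\le1/\varepsilon$. At a contact time $t$, the increase is at most $C'\log(2+t)$.

There are fewer than $n$ contacts before $\theta$, and $E\log(2+\sigma_n)\le C'$ by (5). It follows that $E\Psi(\theta)\le C'$. For every $\gamma>1/\varepsilon$,
$$E[g(\theta);\,\sigma_n>T]\le\gamma P(\sigma_n>T)+\frac{C'}{\log(\varepsilon\gamma)} .$$
Taking $\gamma$ and then $T$ large, we obtain $Eg(\theta)\le\Gamma+1$ and $P(\sigma_n\le T)\ge1/2$.

*The gain.* Apply Lemma 3 at each contact before $\theta$. This gives
$$E[a_1(\theta)-a_1(0)-u\theta]=E\sum_{t<\theta}J_1(t)\ge\frac{c(\Gamma)}{m(\Gamma)}\,\frac{n-1}{2}-C,$$
where $C$ accounts for the $m(\Gamma)$ steps following $\theta$. Choose $n$ so that the right side is at least $M+\Gamma+1$. The gain of $a_2$ equals that of $a_1$ minus $Eg(\theta)-g(0)$, so it is at least $M$. ∎

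We transfer this to the ring. Influence spreads with bounded speed. The head of a group of cars with enough empty road ahead therefore moves, for a given number of steps, exactly like the head of a platoon, once $L$ is large. The two largest values of $z$ in the group differ from $a_1,a_2$ by at most $2A_0$. Thus for every $R$ there are $T(R)$ and $K(R)$ with the following property. If at time $t$
$$z_{(n)}-z_{(n-2)}\le R,\qquad z_{(n+1)}-z_{(n)}>K(R),\tag{6}$$
then some stopping time $\theta\in(t,t+T(R)]$ satisfies
$$E_t\bigl[z_{(k)}(\theta)-z_{(k)}(t)-u(\theta-t)\bigr]\ge1\qquad(k=n-1,n).\tag{7}$$
Here $E_t$ denotes conditioning on the past.

### 4.4 A comparison system

We now prove Theorem 1(i). We couple the cars to a system of known velocity $u-O(\rho^2)$ and show that they keep up with it. Ranks of cars in this section refer to $z$. The parameter $\lambda>0$ will be small, depending only on $V$ and $p$.

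**The system.** Place $N$ points $y_i$ independently and uniformly on the real circle of length $L$. Each step consists of a jump and a drift.

In the *jump*, the point of rank $k$ advances by $V-\xi$, using the variable $\xi$ of the car of rank $k$.

In the *drift*, which lasts for unit time, every set of three distinct points moves rigidly backwards with speed $\kappa/\lambda$, and these contributions are added. Here
$$\kappa(y_1,y_2,y_3)=\prod_{a<b}\operatorname{sech}\frac{\lambda(y_a-y_b)}2\ \ge\ e^{-\lambda(\max y-\min y)},$$
summed over the periodic images of $y_2$ and $y_3$.

The jumps are independent of each other and of the past, so they preserve the uniform distribution. The drift preserves it too, since translation invariance of $\kappa$ makes the vector field divergence free. As $\int\operatorname{sech}(\lambda y/2)\,dy=2\pi/\lambda$, the mean velocity of the points is at least
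$$u-\frac1\lambda\,\frac{N^2}{2L^2}\Bigl(\frac{2\pi}\lambda\Bigr)^2=u-\frac{8\pi^2}{\lambda^3}\rho^2.\tag{8}$$

Put
$$w_k=e^{\lambda(y_{(k)}-z_{(k)})},\qquad Q_k=e^{\lambda(y_{(k)}-z_{(k+2)})},\qquad F=\sum_kw_k .$$
During the drift $z$ is fixed, all $w_k$ and $Q_k$ decrease, and almost everywhere
$$\dot w_k\le-w_k\,e^{-\lambda(y_{(k)}-y_{(k-2)})}=-Q_{k-2}.$$
The decrease of $F$ is therefore at least the final value of $\sum Q_k$. It is also at least the decrease of $\sum Q_k$, because $Q_k/w_k\le1$ is constant. Adding the two bounds,
$$\text{the drift lowers }F\text{ by at least half the initial value of }\sum_kQ_k.\tag{9}$$

**Episodes.** Inequality (9) pays for obstructed cars that have two cars close ahead. We use (7) for the others.

Put $D=3V+2+4A_0$, so that $D\ge2B$, and enlarge $K(R)$ so that $K(R)\ge D+2BT(R)$. Define
$$R_1=D,\qquad R_2=K(R_1)+D,\qquad T=\max\{T(R_1),T(R_2)\},$$
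$$K=K(R_1)+K(R_2)+R_2+2B(T+1).$$
A rank $k$ is *deep* if $z_{(k+2)}-z_{(k)}\le K$. It is *exposed* if two other values of $z$ lie within $D$ of $z_{(k)}$. By Lemma 1, every obstructed car is exposed.

An *episode* starts at a time when (6) holds with $R=R_1$ or $R_2$, and ends at the time $\theta$ of (7). While it runs, the ranks $n-1$ and $n$ are called *active*, and
$$z_{(n+1)}-z_{(n)}>D,\qquad z_{(n)}-z_{(n-2)}\le R_2+2BT.\tag{10}$$
At the beginning of each step, as long as some exposed rank $k$ is neither deep nor active, we start an episode as follows.

- Suppose $z_{(k+1)}-z_{(k)}>K(R_1)$. Both nearby cars are then behind, so (6) holds with $n=k$ and $R=R_1$. Rank $k-1$ is not already active: it would be the upper rank of an episode, contrary to the first bound in (10).
- Otherwise, since $k$ is not deep, $z_{(k-1)}\ge z_{(k)}-D$ and $z_{(k+2)}-z_{(k+1)}>K(R_2)$. So (6) holds with $n=k+1$ and $R=R_2$. Rank $k+1$ is not already active: it would be the lower rank of an episode, and the second bound in (10) would make $k$ deep.

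Thus active pairs are disjoint, and every obstructed car is deep or active.

Set $\psi_k=0$ for inactive ranks. For active ranks set
$$\psi_k(t)=z_{(k)}(t)-E_t\bigl[z_{(k)}(\theta)-(u+1/T)(\theta-t)\bigr].$$
Then $|\psi_k|\le C$. We have $\psi_k\le0$ at the start of an episode, by (7), and $\psi_k=0$ at its end. In between,
$$E_t\Delta\psi_k=E_t\Delta z_{(k)}-u-1/T.\tag{11}$$

**A supermartingale.** We claim that
$$\tilde F=\sum_kw_k(1+\lambda\psi_k)$$
is a supermartingale for small $\lambda$. Take $\lambda|\psi_k|\le1/2$ and $\lambda K\le1$. Starting an episode does not increase $\tilde F$.

Consider the motion of the cars together with the jump of the points. Let $\xi_k$ and $\zeta_k$ be the braking variable and the new $z$ of the car that had rank $k$. For each active pair, exchange values of $\zeta$ so that ranks $n$ and $n-1$ receive the new $z_{(n)}$ and $z_{(n-1)}$. By (10), these are the two largest $\zeta_k$ with $k\le n$.

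Any other rank $i$ involved in the exchange has $z_{(i)}\ge z_{(n-1)}-2B$. By (10) it is deep, inactive, and involved with only one pair. It receives a value of at least $z_{(i)}-B$. Call the resulting sequence $\zeta'$. By (1), the new $F$ is at most
$$\sum_k\exp\lambda\bigl(y_{(k)}+V-\xi_k-\zeta'_k\bigr).$$
We compare each term with $w_k$.

- An inactive rank that is not deep keeps its own $\zeta_k$ and is unobstructed. By (4), its term does not increase in expectation.
- For a deep inactive rank, the increase is at most $C\lambda w_k\le C\lambda Q_k$.
- For an active rank, the expected increase is $-\lambda w_k(E_t\Delta z_{(k)}-u)+O(\lambda^2)w_k$. The weight $w_k$ itself changes by a factor $1+O(\lambda)$, so the expected change of $\lambda w_k\psi_k$ is $\lambda w_kE_t\Delta\psi_k+O(\lambda^2)w_k$. By (11), the sum of the two is $(-\lambda/T+O(\lambda^2))w_k\le0$.

So far $\tilde F$ has increased in expectation by at most $C\lambda\sum Q_k$, and each $Q_k$ has retained at least $e^{-\lambda B}$ of its value. By (9), the drift then lowers $\tilde F$ by at least $\frac14e^{-\lambda B}\sum Q_k$. For small $\lambda$ this proves the claim.

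Consequently $EF(t)\le2E\tilde F(0)<\infty$ for all $t$. By Jensen's inequality, $E\sum_{i=1}^N(y_i-z_i)$ is bounded above uniformly in $t$. The mean velocity of the cars is thus at least that of the points, and (8) gives $\delta\le8\pi^2\lambda^{-3}\rho^2$. This completes the proof of Theorem 1. ∎

### 4.5 Lane changing behavior

**Theorem 2.**

*(i) In the symmetric version, $\nu\asymp\rho^2\log(1/\rho)$. The lower bound holds for every lane changing rule with $\delta=O(\rho^2)$, with constants depending on that bound.*

*(ii) In the asymmetric version, $\nu\asymp\rho$, and the fraction of cars on the left lane is also $\asymp\rho$.*

The logarithm has a simple origin. Among three cars, two always share a lane. The three must therefore keep changing lanes as their order varies, and every distance scale between 1 and $1/\rho$ contributes comparably.

We need some consequences of (2) and Theorem 1. First,
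$$n_3(r)\le C\rho^2r^2.\tag{12}$$
The mean inverse square of a span is thus $O(\rho^2\log(1/\rho))$. For $m\ge2$, the distance $x_{(k+m)}-x_{(k)}$ is at least a sum of $\lfloor m/2\rfloor$ spans. By Jensen's inequality, its mean inverse square, averaged over $k$, is at most
$$Cm^{-2}\rho^2\log(1/\rho).\tag{13}$$
If this distance is at most $2/\rho$, half of those spans are $O(1/m\rho)$. By (12), this happens for a mean fraction $O(m^{-2})$ of the ranks. Hence a car has on average $O(1)$ other cars within distance $2/\rho$.

*Proof of the lower bound in (i).* Let $r=\lceil2/\rho\rceil$ and $T=2r^2$. Follow a consecutive triple with initial span at most $r$. After each sideways sub-step, choose two of the three cars on a common lane, by a fixed rule depending only on the three lanes. They keep their order in the forward motion, so $X_t$ stays in an open half plane. Let $\alpha\in(0,\pi)$ be the polar angle there.

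The function $\alpha^2$ is bounded. It is altered in a sideways sub-step only when one of the three cars changes lanes. Its Laplacian is $2/|X|^2$, and its third derivatives are $O(|X|^{-3})$. By Taylor's formula, the forward motion raises it in expectation by at least
$$\frac{pq}{2|X_t|^2}-C\,E_t\bar d_t$$
whenever $|X_t|$ exceeds a constant $r_1$. Summing over time,
$$E\sum_{t\le T}\frac1{1+|X_t|^2}\le C\,E\Bigl[1+\#\{\text{lane changes}\}+\sum_{t<T}\bar d_t+\#\{t\le T:|X_t|\le r_1\}\Bigr].$$
By Lemma 2, the left side is at least $c\log r-C\,E\sum\bar d_t$.

At least $N/2$ triples qualify. Sum over them and bound the last term by (2). This gives $c\log r\le C(1+T\nu+T\delta)$. Since $T\delta=O(1)$, the lower bound follows.

*Proof of the upper bound in (i).* Choose a smooth function $\chi$ with values in $[0,1]$, equal to 1 on $[0,1/8]$ and to 0 on $[1/4,\infty)$. For cars $i,j$ with $g=x_j-x_i>0$, put
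$$\omega_l=\bigl(1+(x_l-x_i)^2\bigr)^{-1/2},\qquad W=\rho^2+\sum_{l\ne i,j}\omega_l^2,\qquad\chi_{ij}=\chi(g^2W).$$
Let $\Phi$ be the sum of $\chi_{ij}$ over pairs on a common lane, with $i$ in one period. If a third car lies in $[x_i,x_j]$, then $\chi_{ij}=0$. Each car thus enters at most two nonzero terms.

Define $H_i$ like $W$, but omitting a car nearest to $i$ in place of $j$. Of the two cars adjacent to $i$ in rank, the farther one is at least half a span away. By (12) and (13), the mean of $H_i$ is $O(\rho^2\log(1/\rho))$.

In the sideways sub-step, suppose $i$ changes lanes because of $j$, with no third car within a large constant distance $K_0$. Then $j$ does not change lanes, and
$$g^2W\le(V+1)^2(\rho^2+4/K_0)\le1/8 .$$
So a term equal to 1 leaves $\Phi$. Every other pair containing $i$ has $\chi=0$, owing to the presence of $j$. All remaining lane changes alter $\Phi$ by at most 2 each, and by (12) there are $O(\rho^2)$ of them per car.

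In the forward motion, expand $\chi_{ij}$ to second order along the segment from the old positions to the new ones. On this segment $g$ and every $\omega_l$ vary by bounded factors, so only pairs with $g^2W\asymp1$ contribute. Such a pair has boundedly many cars between its members. Each car therefore belongs to boundedly many of these pairs. Also $W\le CH_i$: either $j$ is the omitted nearest car, or $H_i\ge\omega_j^2\asymp W$.

Since $\omega_l\le W^{1/2}$, the first two derivatives of $W$ along the segment are $O(W^{3/2})$ and $O(W^2)$. The second derivative of $\chi_{ij}$ is therefore $O(W)=O(H_i)$.

In the first order term, car $l$ has mean displacement $u-E_td_l$, and $u$ drops out by translation invariance. The coefficient of $E_td_l$ is $O(1)$ for $l=i,j$. For other $l$ it is
$$O(g^2\omega_l^3)=O\bigl(\min\{\omega_l,\ \rho^{-2}\omega_l^3\}\bigr).$$
With at most two cars per position, these coefficients sum over the pairs to $O(\log(1/\rho))$.

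The mean of $\Phi$ is constant in time, so
$$\nu\le C\bigl(\rho^2\log(1/\rho)+\delta\log(1/\rho)+\rho^2\bigr)\le C\rho^2\log(1/\rho).$$

*Proof of (ii).* Let $\ell=\lfloor1/\rho\rfloor$ and $|a|\le V+2$, and put $\varphi(x)=(\ell-|x-a|)_+^2/\ell$. This function is 2-Lipschitz. Its second difference is at most $-2$ at $a$ and at most $2/\ell$ elsewhere, and it vanishes for $|x-a|>\ell$. Stationarity of $\sum_{i=1}^N\sum_{j\ne i}\varphi(x_j-x_i)$ gives
$$2pq\,n_2(a)\le C/\ell+C\ell\delta\le C\rho.\tag{14}$$
The term $C/\ell$ uses the mean number of cars within distance $2/\rho$. The term $C\ell\delta$ uses that a car has at most $C\ell$ others in range.

A car on the left lane had another car within $V+2$ sites in the previous step. By (14), the fraction of such cars is $O(\rho)$. Changes to the left and to the right balance, so $\nu=O(\rho)$ as well.

Conversely, (3) and Theorem 1 give $n_2(0)\ge c\rho$, and every side by side pair has a car on the left. By (12), all but $O(\rho^2)$ of these pairs per car have no third car within any prescribed constant distance. In such a pair, let the right car brake repeatedly while the left one does not. The left car then returns within a bounded time. This event has probability bounded below, so $\nu\ge c\rho$. ∎

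### 4.6 Ping pong lane changes

**Theorem 3.** *Consider the changes to the left lane in the asymmetric version. As $\rho\to0$, uniformly in $N$ and in the stationary state,*

*(i) the share that is reversed in the very next step tends to $p(1-p)$;*

*(ii) the share that is reversed with the car still behind the one that caused the change tends to $(2V+3)/(2V+4)$.*

*Proof.* By Theorem 2 there are at least $c\rho$ such changes per car and step. Fix a large $m$. Discard the changes with a third car within $CmV$ sites, and those for which one of the two cars had a loss in the preceding $m$ steps. By (12) and Theorem 1, this discards $O_m(\rho^2)$ changes per car. For the others, both cars have velocity $V-\xi$ for $m$ steps before and after the change. By Lemma 1(a), they are not on the left lane together. Let $X$ be the lead of the car that caused the change.

Suppose both cars are on the right lane after some sideways sub-step. By T1–T3, either $X\ge V+2$, or else $X=V+1$, the follower has just braked, and neither car has just changed lanes. In the second case $X$ was at most $V+1$ one step earlier. The second case then held at that step too, and both cars braked. Iterating, both have braked at distance $V+1$ for at least $m/2$ consecutive steps. By (14), such histories have frequency at most $C\rho p^m$, and we discard them too.

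Every remaining change follows a step with $X\ge V+2$, so it occurs at $X=V+1$. Afterwards $X$ moves by $\pm1$ with probability $pq$ each, and otherwise stays put. The left car cannot return while $|X|\le V+1$. It returns on reaching $X=V+2$, since it has then just braked and T2 holds. It returns on reaching $X=-(V+2)$, since T3 holds.

The return is immediate with probability $pq$. By the gambler's ruin formula, it takes place at $+(V+2)$ with probability $(2V+3)/(2V+4)$. Let $\rho\to0$ and then $m\to\infty$. ∎

For $V=5$ the limit in (ii) is $13/14\approx93\%$, whatever the value of $p$. The estimate in [4] for the share of tailgating changes, obtained at finite density, is about $90\%$.

### 4.7 Other parameter combinations

Two variants considered in [4] destroy the gain of one order in the asymmetric version. In each of the following cases, $\delta\ge c\rho$:

(i) T3 is weakened to $gap_{o,back}>l_{o,back}$, with $0\le l_{o,back}\le V-2$;

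(ii) a change is accepted only with probability $p_{change}\in(0,1)$, in which case the constants also depend on $p_{change}$.

Indeed, (2) and (3) hold for all rules. So there are at least $c\rho-C\delta$ side by side pairs per car with no third car within a prescribed constant distance. It suffices to show that such a pair suffers a loss within a bounded time, with probability bounded below, since then $\delta\ge c(c\rho-C\delta)$.

A slow car has a loss as soon as it does not brake, so suppose neither car is slow. In case (i), let the left car gain one site per step. It returns at $gap_{o,back}=l_{o,back}+1<V$ and obstructs the other car. In case (ii), let the left car fall back until it returns. Then let it close up, with all changes refused, until it is obstructed. In both cases the obstructed car has a loss if it does not brake.

## 5 Discussion

The results cover the standard rules of [4], and hold on arbitrarily long roads. The proof of Theorem 1(i) uses stationarity only to define $\delta$. It bounds the long time mean velocity from every initial configuration, including compact jams and the collectively oscillating states described in [4].

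The limitation is the range of densities. Our $\rho_0$ is small, and we have not made the constants explicit. The theorems do not reach the density of maximum flow, near $0.08$ in [4], so the increase of the *maximum* flow remains a numerical observation. For the same reason, Theorem 2 does not contradict the data of [4], which were taken at density increments of $0.01$. It shows that the approximate power laws read from those data cannot persist as $\rho\to0$.

We have determined the orders of $\delta$ and $\nu$, but not their leading coefficients. Cars with different maximum velocities are not covered.

## 6 Summary and conclusion

We have proved the following laws for two lane traffic at low density.

| | symmetric | asymmetric |
|---|---|---|
| flow deficit $u\rho-\langle j\rangle$ | $\asymp\rho^3$ | $\asymp\rho^3$ |
| lane changes per site | $\asymp\rho^3\log(1/\rho)$ | $\asymp\rho^2$ |

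On a single lane the flow deficit is at least of order $\rho^2$. Two conclusions follow for the choice of rules.

- The symmetric rules are optimal in order of magnitude. No rule loses less flow, and no rule with so small a loss needs fewer lane changes.
- The asymmetric rules lose equally little flow, but only with enough look-back and without random refusal of changes. They need far more lane changes, and most of their visits to the left lane end without the car having passed.

## References

[1] K. Nagel and M. Schreckenberg, J. Phys. I France **2** (1992) 2221.

[2] M. Schreckenberg, A. Schadschneider, K. Nagel and N. Ito, Phys. Rev. E **51** (1995) 2939.

[3] A. Balouchi and D. A. Browne, *Finite size effects in the Nagel-Schreckenberg traffic model*, arXiv:1511.01607.

[4] M. Rickert, K. Nagel, M. Schreckenberg and A. Latour, *Two lane traffic simulations using cellular automata*, Physica A **231** (1996) 534; arXiv:cond-mat/9512119.

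[5] W. Knospe, L. Santen, A. Schadschneider and M. Schreckenberg, *Disorder effects in cellular automata for two-lane traffic*, arXiv:cond-mat/9810184.

[6] P. Wagner, K. Nagel and D. E. Wolf, Physica A **234** (1997) 687.

[7] K. Nagel, D. E. Wolf, P. Wagner and P. Simon, Phys. Rev. E **58** (1998) 1425.

[8] W. Knospe, L. Santen, A. Schadschneider and M. Schreckenberg, J. Phys. A **35** (2002) 3369.

[9] V. Belitsky, J. Krug, E. J. Neves and G. M. Schütz, J. Stat. Phys. **103** (2001) 945.

[10] M. Kanai, *Two-lane traffic-flow model with an exact steady-state solution*, arXiv:1009.1204.

[11] B. Jourdain and J. Reygner, *Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation*, arXiv:1211.4818.

[12] A. Sarantsev, *Comparison techniques for competing Brownian particles*, arXiv:1305.1653.

[13] P. L. Krapivsky and S. Redner, *Kinetics of a diffusive capture process: lamb besieged by a pride of lions*, arXiv:cond-mat/9603176.

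[14] M. R. Evans, S. N. Majumdar and R. K. P. Zia, J. Phys. A **37** (2004) L275.

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
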